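\documentclass{article}
\usepackage[a4paper,textwidth=15cm,textheight=22.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tN}{\widetilde N}

\title{Folded Chains and Point Sets with more Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct sets of $n$ points in the plane with $\Omega(9.0835^n)$ triangulations. The previous record of $\Omega(9.083095^n)$ is based on Koch chains, whose own growth rate is at most $9.083139$. Our sets arise from Koch chains by a local move, called a fold, which allows some chain edges to be crossed.

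We also prove that no family of chains is optimal: the largest growth rate attained by chains is strictly smaller than the largest growth rate attained by point sets.
\end{abstract}

\section{Introduction}

All point sets in this paper are finite and planar, with distinct $x$-coordinates and no three points on a line. We write $\tr(P)$ for the number of triangulations of $P$, and $\tr_{\max}(n)$ for its maximum over all sets of $n$ points.

\subparagraph{Triangulations.}
Ajtai, Chv\'atal, Newborn, and Szemer\'edi~\cite{ACNS} proved that $\tr_{\max}(n)$ is at most exponential. Placing two sets side by side shows that it is supermultiplicative, so the limit
\[
\mu=\lim_{n\to\infty}\tr_{\max}(n)^{1/n}
\]
exists. The best upper bound is $\mu\le30$, due to Sharir and Sheffer~\cite{SS}. The lower bound was raised to $8$ by Garc\'ia, Noy, and Tejel~\cite{GNT}, to $8.48$ by Aichholzer et al.~\cite{AHH}, to $8.65$ by Dumitrescu et al.~\cite{DSST}, and to $9.083095$ by Rutschmann and Wettstein~\cite{RW}.

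\subparagraph{Chains.}
All four constructions are \emph{chains} in the sense of~\cite{RW}: the segments between points that are consecutive in $x$-order belong to every triangulation. Every chain is built from the single edge $E$ by convex sums $A\vee B$ and concave sums $A\wedge B$. These flatten $A$ and $B$ and join them at a common endpoint, with a left turn or a right turn, respectively. Writing $\overline C$ for the vertical flip of $C$, the \emph{Koch chains} are $K_0=E$ and $K_s=\overline{K_{s-1}}\vee\overline{K_{s-1}}$. Their growth rate is at most $9.083139$~\cite{RW}.

Bui~\cite{Bui} and Bouvel, F\'eray, Goaoc, and Koechlin~\cite{BFGK} extended the two sums to arbitrary point sets. They searched by computer for better seeds for the Koch recursion and found none, which suggested that Koch chains might be optimal.

\subparagraph{Folded Koch chains.}
Our first result shows that they are not.

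\begin{theorem}\label{thm:main}
We have $\mu>9.0835$, and hence $\tr_{\max}(n)=\Omega(9.0835^n)$.
\end{theorem}

We move one point of $K_6$ so close to its neighbor that a distant part of the chain sees it from the other side. This \emph{fold} destroys some triangulations and creates others, which cross a former chain edge. We show that it gains at least $0.33\%$ per copy of $K_6$, wherever that copy is used. The proof takes two computed values from~\cite{RW}. Its other calculations involve polynomials of degree at most $16$.

\subparagraph{General chains.}
One might still hope that some other chain is optimal. Our second result rules this out, although the best chain is not known.

\begin{theorem}\label{thm:chains}
There is a constant $\nu<\mu$ such that every chain with $n$ points has $O(\nu^n)$ triangulations.
\end{theorem}

By~\cite[Section~2]{RW}, the same bound follows for all point sets with a spanning cycle of unavoidable edges. The reason behind the theorem is a difference in order of magnitude. If about $\ell$ edges of the chains involved in a fold are typically visible, then the fold gains a fraction $\Omega(\ell^{-1})$ and loses a fraction $O(\ell^{-3/2})$.

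The numerical improvement in Theorem~\ref{thm:main} is small, and we give no explicit value for $\mu-\nu$. The value of $\mu$ remains open.

\section{Formulas and Environments}

Throughout, $|Q|$ is the number of points of $Q$ minus one. Polynomials have nonnegative coefficients unless they are written as differences, and $\le$ compares them coefficientwise.

\subsection{Polynomials of Chains}

A \emph{partial upper triangulation} of a chain $C$ consists of an $x$-monotone path from the first to the last point that stays on or above the chain, and a triangulation of the region between the two. The edges of the path are called \emph{visible}. Let $C^+(y)$ count these objects by the number of visible edges, and let $C^-=\overline C^{\,+}$. We call $C^+$ and $C^-$ \emph{chain polynomials}. By~\cite[Section~3]{RW},
\[
(A\wedge B)^+=A^+B^+,\qquad (A\vee B)^+=A^+\vee B^+,
\]
with the roles exchanged for $C^-$. Here $\vee$ is the commutative, associative, bilinear operation
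\begin{equation}\label{eq:vee}
y^K\vee y^L=y^{K+L}+\sum_{0\le i<K}\ \sum_{0\le j<L}\binom{i+j}{i}y^{K+L-1-i-j}.
\end{equation}
The term $(i,j)$ counts the ways to fill the wedge between two visible paths with triangles that cover $i+1$ edges on the left and $j+1$ on the right. The successive edges across the wedge form a monotone lattice path.

Let $P$ be a chain polynomial, and let $P'$ be the corresponding polynomial after deleting an endpoint of the chain. Removing the triangles at that endpoint shows that
\begin{equation}\label{eq:endpoint}
yP'\le P\le P'\vee y.
\end{equation}

For $P=\sum p_ky^k$ and a function $f$, put $\ip fP=\sum p_k2^kf(k)$. The \emph{length} of $P$ is the random variable $\kappa$ with $\Pr(\kappa=k)=p_k2^k/P(2)$. Different lengths are always taken to be independent. With $\chi(k)=k(k+1)(k+5)$, define
\[
w(P)=1+\Ex\kappa,\qquad m(P)=P(2)\,w(P),\qquad \rho(P)=\Ex\chi(\kappa)/w(P).
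\]
We call $w(P)$ the \emph{width} of $P$. The first identity below is a special case of the multiplicativity of edge polynomials; see~\cite{BM,Bui}.

\begin{lemma}\label{lem:moments}
We have $m(P\vee R)=m(P)m(R)$ and $\rho(P\vee R)=\rho(P)+\rho(R)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:vee}, the numbers $M(K,L)=2^{-K-L}\ip f{y^K\vee y^L}$ are determined by $M(K,0)=M(0,K)=f(K)$ and
\[
2M(K,L)=M(K-1,L)+M(K,L-1)+2f(K+L)-f(K+L-1).
\]
For $f(k)=k+1$ the solution is $(K+1)(L+1)$. For $f=\chi$ it is $\chi(K)(L+1)+(K+1)\chi(L)$.
\end{proof}

\subsection{Formulas}

A \emph{band} of an arbitrary point set $Q$ consists of two $x$-monotone paths from the first to the last point, a \emph{floor} and a \emph{roof}, that enclose all of $Q$, and a triangulation of the region between them that uses all points. Let $J_Q(y,z)$ count bands, with $y$ marking roof edges and $z$ marking floor edges. Polynomials of this kind appear in~\cite{Bui,BFGK}. For a chain, $J_C=C^+(y)C^-(z)$.

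A \emph{formula} $F$ is a binary expression in $\vee$ and $\wedge$ whose leaves are point sets, and $|F|$ is the sum of $|Q|$ over its leaves. We define $J_F$ bilinearly from the leaves: a convex sum applies~\eqref{eq:vee} in $y$ and multiplies in $z$, and a concave sum does the opposite. Let $\val(F)=J_F(2,2)$.

\begin{lemma}\label{lem:value}
Every formula satisfies $\val(F)\le\mu^{|F|}$.
\end{lemma}
\begin{proof}
Flattening and joining turns $F$ into a point set $Q$ with $|Q|=|F|=:n$. Two bands and a filling of the wedge between them form a band of the sum, so $J_Q\ge J_F$. Hence, for some $k,l$, the number $c$ of bands of $Q$ with $k$ roof edges and $l$ floor edges satisfies $c\,2^{k+l}\ge\val(F)/n^2$.

Stack many flattened copies of $Q$ above one another, flipping every second one. Choose one of the $c$ bands in each copy, keeping the choice fixed in the two outermost copies. Facing paths see each other completely and have the same number $j$ of edges, which is alternately $k$ and $l$. As in the double chain~\cite{GNT}, the gap between them can be triangulated in $\binom{2j}{j}\ge4^j/(2n+1)$ ways. Different choices triangulate the same polygon differently, so
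\[
\mu^{n+1}\ge\frac{\val(F)}{n^2(2n+1)}.
\]
Apply this to the concave sum of $r$ copies of $F$, whose value is at least $\val(F)^r$, and let $r\to\infty$.
\end{proof}

\subsection{Environments}

We next describe how the rest of a formula weighs a subformula. Let $\Gamma_k$ and $\Gamma'_k$ be the $k$-th arrival times of two independent Poisson processes of rate one. The pair of processes spends expected time $\binom{i+j}i2^{-i-j-1}$ in the state $(i,j)$. Therefore,
\[
T(K,L):=2^{-K-L}(y^K\vee y^L)(2)=1+\Ex\min(\Gamma_K,\Gamma'_L).
\]
An \emph{environment} is a nonzero, finite, nonnegative combination of the functions $T(\cdot,L)$ with $L\ge0$. We write $P\succeq R$ if $\ip gP\ge\ip gR$ for all environments $g$.

\begin{lemma}\label{lem:env}
Let $g$ be an environment and let $P\neq0$.
\begin{enumerate}
\item[(a)] The function $g$ is nondecreasing and concave, and $g(k)/(k+1)$ is nonincreasing.
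\item[(b)] The functions $k\mapsto2^{-k}\ip g{y^k\vee P}$ and $k\mapsto2^{-k}\ip g{y^kP}$ are environments. In particular, products and $\vee$ respect $\succeq$.
\item[(c)] We have $R\vee P\preceq m(P)\,R$ for every $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $g=T(\cdot,L)$, so that $\ip gR=2^{-L}(R\vee y^L)(2)$. Part (a) follows from $g(0)=1$ and $g(k+1)-g(k)=\Pr(\Gamma_{k+1}<\Gamma'_L)$.

The first function in (b) equals $2^{-L}\ip{T(k,\cdot)}{P\vee y^L}$ by associativity. For the second, the time $(\Gamma'_L-\Gamma_b)_+$ is distributed as $\Gamma'_j$ for a random $j\le L$, and thus $g(k+b)=T(b,L)-1+\Ex\,T(k,j)$.

For (c), the bound $T(i,j)\le j+1$ gives $(R\vee y^L\vee P)(2)\le(R\vee y^L)(2)\,m(P)$.
\end{proof}

Extend $\ip\cdot\cdot$ to two variables by $\ip{g\otimes h}{y^kz^l}=2^{k+l}g(k)h(l)$. We say that $F$ \emph{beats $F'$ by the factor $\theta$} if $\ip{g\otimes h}{J_F}\ge\theta\ip{g\otimes h}{J_{F'}}$ for all environments $g,h$. Flipping exchanges $g$ and $h$, so it preserves this relation. Lemma~\ref{lem:env}(b), applied along the path to the root, and the choice $g=h=1$ give the following.

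\begin{corollary}\label{cor:subst}
Suppose that $F$ beats $F'$ by the factor $\theta$. If a subformula $F'$ is replaced by $F$, then the new formula beats the old one by the factor $\theta$. In particular, the value is multiplied by at least $\theta$.
\end{corollary}

\section{Lengths of Chains}

The coefficients of a chain polynomial need not be log-concave, as $K_2^+=y^4+y^3+2y^2+2y$ shows. The following weaker statement suffices for us.

\begin{proposition}\label{prop:tails}
If $\kappa$ is the length of a chain polynomial, then $k\mapsto\Pr(\kappa\ge k)$ is log-concave.
\end{proposition}

\subsection{Tools for the Proof of Proposition~\ref{prop:tails}}

Call a finitely supported array $F\colon\mathbb N^r\to\mathbb R_{\ge0}$ \emph{Lorentzian} if, for large $D$, the polynomial $\sum F(\alpha)x_0^{D-|\alpha|}x^\alpha$ is denormalized Lorentzian. This means that dividing each monomial by the factorials of its exponents yields a Lorentzian polynomial in the sense of Br\"and\'en and Huh~\cite{BH}.

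By~\cite[Theorem~2.25]{BH}, an equivalent condition is that the support is $\mathrm M^\natural$-convex and that every matrix $(F(\alpha+e_i+e_j))_{0\le i,j\le r}$, where $e_0=0$, has at most one positive eigenvalue. For $r=1$ this implies log-concavity. Indicators of $\mathrm M^\natural$-convex sets are Lorentzian~\cite[Theorem~3.10]{BH}. The following operations preserve the property.

\begin{enumerate}
\item[(L1)] \emph{Fixing a variable, or summing over it.} These extract a coefficient and identify a variable with $x_0$, respectively~\cite[Lemmas~4.7 and~4.8]{BLP}.

\item[(L2)] \emph{Passing from $F(t,\beta)$ and $G(\alpha)$ to $F(|\alpha|,\beta)\,G(\alpha)$.} Multiply the two polynomials~\cite[Corollary~3.8]{BH}, identify the variable that marks $t$ with the homogenizing variable of $G$, and extract the coefficient of its $D$-th power.

\item[(L3)] \emph{Passing from $G(a,b)$ to $G'(a,b,d)=2^{-d}\sum_{i+j=d}\binom di G(a+i,b+j)$.} This is the nonnegative substitution $x_1\to x_1+x_3/2$, $x_2\to x_2+x_3/2$ in the normalized polynomial~\cite[Theorem~2.10]{BH}.

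\item[(L4)] \emph{Passing from $F(d,\alpha)$ to $F^*(d,\alpha)=F((d-1)_+,\alpha)$, if $F$ is nonincreasing in $d$.} The new support is the Minkowski sum of the old one and $\{0,e_d\}$, and hence is $\mathrm M^\natural$-convex~\cite{Mur}. Only the matrices at $d=0$ are new. In their bilinear form, the difference of the basis vectors indexed by $d$ and $0$ is orthogonal to all basis vectors except the one indexed by $d$, and it has square $F(1,\alpha)-F(0,\alpha)\le0$. The remaining block is a principal submatrix of a matrix of $F$. So there is still at most one positive eigenvalue.
\end{enumerate}

\subsection{Proof of Proposition~\ref{prop:tails}}

We expand a formula for a chain $C$ with $n$ edges from the root downwards. At any stage, $C$ is composed of subchains $C_1,\dots,C_r$. Fix partial upper triangulations of these with $t_1,\dots,t_r$ triangles, where $0\le t_i<|C_i|$. Let $F(t_1,\dots,t_r,k)$ count their completions to a partial upper triangulation of $C$ with at least $k$ visible edges, giving weight $1/2$ to each added triangle. We show by induction that $F$ is Lorentzian and nonincreasing in each $t_i$.

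At the start, $F$ is the indicator of $\{t<n,\ t+k\le n\}$, which has both properties. Now split a subchain into $A$ and $B$. Let $G(a,b)$ be the indicator of the box $\{a<|A|,\ b<|B|\}$, and suppress all other variables. For a concave sum, the new array is $F(a+b)G(a,b)$, and (L2) applies.

For a convex sum, let $\pi=(G')^*$, which is Lorentzian by (L3) and (L4). Then $\pi(a,b,0)=G(a,b)$. By~\eqref{eq:vee}, there are $2^{d-1}\pi(a,b,d)$ ways to put $d\ge1$ triangles into the wedge. The array $\Theta(a,b,d)=F(a+b+d)\,\pi(a,b,d)$ is Lorentzian by (L2), and it is nonincreasing in $a$, $b$, and $d$. The new array is
\[
\Theta(a,b,0)+\frac12\sum_{d\ge1}\Theta(a,b,d)=\frac12\sum_{d\ge0}\Theta^*(a,b,d),
\]
so (L4) and (L1) complete the step. Once all subchains are single edges, $F(0,\dots,0,k)$ is proportional to $\Pr(\kappa\ge k)$. \qed

\subsection{Consequences}

The next inequalities are of a kind familiar from reliability theory.

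\begin{lemma}\label{lem:shape}
Let $P$ be a chain polynomial with length $\kappa$, mean $e=\Ex\kappa$, and width $w=e+1$.
\begin{enumerate}
\item[(a)] We have $\Ex\kappa^2\le2e^2$, $\Ex\kappa^3\le6e^3$, $\Ex2^{-\kappa}\le1/e$, and $\Ex\kappa^{-1/2}\le2e^{-1/2}$.
\item[(b)] We have $w^2\le\rho(P)=O(w^2)$, and $\rho(PR)\ge\rho(P)+\rho(R)$ for every chain polynomial $R$.
\item[(c)] If $h$ is an environment and $H(j)=\Ex h(\kappa+j)$, then $H(j)/(w+j)$ is nonincreasing. In particular, $PR\preceq R(2)\bigl(1+w(R)/w(P)\bigr)P$ for every $R$.
\item[(d)] The function $\psi(x)=\Ex(\Gamma_\kappa-x)_+$ satisfies $e\,\psi(x+t)\le\psi(x)\psi(t)$ and $\psi(x)\le e\exp(-x/e)$ for $x,t\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proposition~\ref{prop:tails} and $\kappa\ge1$ give $\Pr(\kappa\ge i+j-1)\le\Pr(\kappa\ge i)\Pr(\kappa\ge j)$. Summing over $j$ shows that
\begin{equation}\label{eq:ageing}
\Ex\sum_{i=1}^\kappa\phi(i)\le e\cdot\Ex\phi(\kappa)
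\end{equation}
for nondecreasing $\phi$, with the reverse inequality for nonincreasing $\phi$. Part (a) follows by taking $\phi(i)=2i-1$, $3i^2$, $2^{-i}$, and $i^{-1/2}$.

The first claim in (b) follows from Jensen's inequality and (a). For the second, \eqref{eq:ageing} with $\phi(i)=\chi(i)-\chi(i-1)=3i^2+9i$ gives $\Ex\chi(\kappa)\le w\,\Ex(3\kappa^2+6\kappa)$. Now take expectations in
\begin{equation}\label{eq:chi}
\chi(K+L)=\chi(K)+\chi(L)+L(3K^2+6K)+K(3L^2+6L).
\end{equation}

For (c), take $\phi(i)=h(i)-h(i-1)$. This gives $H(0)-h(0)\ge e\,(H(1)-H(0))$. Also $h(0)\ge H(1)-H(0)$ by Lemma~\ref{lem:env}(a). Hence $H(0)\ge w\,(H(1)-H(0))$, and the claim follows because $H$ is concave.

For (d), log-concave tails pass from $\kappa$ to $\Gamma_\kappa$~\cite{EMP}, and then to the tail integral $\psi$. Both inequalities follow, since $\psi(0)=e$ and $\psi'(0)=-1$.
\end{proof}

\section{Folds}

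\subsection{The Construction}

Let $C=(X\wedge N)\vee B$ for chains $X,N,B$ with $|N|,|B|\ge2$. Let $N'$ be $N$ without its last point, let $B'$ be $B$ without its first point, and put $\tN=N'\vee E$. Write $X^-=\sum p_Ky^K$ and $\tN^-=yN'^-=\sum q_ly^l$. Define
\begin{align*}
\Lambda&=N^+(1)\cdot\bigl((X^+/y)\vee y\vee B'^+\bigr),\qquad
\Upsilon=(X^+\tN^+)\vee B'^+,\\
\Phi&=\sum_{K,l}p_Kq_l\sum_{0\le r<K}\binom{r+l}{l}y^{K-r}.
\end{align*}

\begin{proposition}\label{prop:fold}
There is a point set $Q$ with $|Q|=|C|$, the \emph{fold} of $C$, such that
\[
J_Q\ge(C^+-\Lambda)(y)\,C^-(z)+\Upsilon(y)\,\Phi(z)\,B^-(z).
\]
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.7,yscale=1.3]
\fill[blue!15] (-3.6,-0.8)--(0,0)--(0.2,0.2)--cycle;
\draw[thick] (-4,-1)--(-2,0)--(0,0)--(1.2,1.2);
\draw[blue] (0,0)--(-3.6,-0.8)--(0.2,0.2);
\foreach \p in {(-4,-1),(-3.6,-0.8),(-2.8,-0.4),(-2,0),(-1.6,0),(-1.2,0),(0,0),(0.2,0.2),(0.8,0.8),(1.2,1.2)}
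  \node[circle,fill,inner sep=1.2pt] at \p {};
\node[above left] at (-3.6,-0.8) {$x$};
\node[above] at (-2,0) {$u$};
\node[below right] at (0,0) {$v$};
\node[above left] at (0.2,0.2) {$b$};
\node at (-3,-0.1) {$X$};
\node at (-1.1,0.35) {$N$};
\node at (1.1,0.7) {$B$};
\end{tikzpicture}
\caption{A fold, not to scale. The edge $xb$ crosses the last chain edge of $N$.}
\label{fig:fold}
\end{figure}

\begin{proof}
Let $u$ and $v$ be the first and last points of $N$, let $b$ be the successor of $v$, and put $X^\circ=X\setminus\{u\}$; see Figure~\ref{fig:fold}.

\emph{Geometry.} Put $u=(-1,0)$ and $v=(0,0)$. For the moment, place $X$ on the segment from $(-2,-1/4)$ to $u$, place $N$ on $uv$, and place $B$ on the segment from $v$ to $(1,1)$. Let $b=(\varepsilon,\varepsilon)$, and give all later points an abscissa of at least $1/2$.

Let $x\in X^\circ$, and let $a$ be a point strictly between $x$ and $v$ in $x$-order. The line $xa$ has slope at most $1/4$ and passes above $v$ at height at most $1/4$. For small $\varepsilon$, it therefore passes above $b$ and below all later points. Every other triple that is not contained in one of $X,N,B$ is oriented as in $C$.

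By induction on its formula, a chain can be realized with any prescribed abscissas, as flat as we like. So we can perturb the three parts vertically into realizations of $X$, $N$, and $B$. The resulting set $Q$ is oriented like $C$, except that the triples $(x,a,b)$ above are reversed. It follows that $Q\setminus\{v\}$ is the chain $(X\wedge\tN)\vee B'$.

\emph{Old bands.} A band of $C$ arises from its floor by stacking triangles on the current path, one at a time. Whether a step is valid depends only on the $x$-order and on the orientation of the triangle. So every band of $C$ without an edge from $b$ to $X^\circ$ is also a band of $Q$.

A partial upper triangulation of $C$ with such an edge is formed as follows. We choose partial upper triangulations of $X$, $N$, and $B'$. A fan at $b$ then covers all visible edges of $N$ and the last visible edge of $X$. Finally, we fill the wedge above the last edge of this fan. These choices are counted by $\Lambda$.

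\emph{New bands.} Choose
\begin{enumerate}
\item[(i)] a partial lower triangulation of $B$;
\item[(ii)] a partial lower triangulation of $X\wedge\tN$ with a marked edge $xb$, where $x\in X^\circ$;
\item[(iii)] a partial upper triangulation of $(X\wedge\tN)\vee B'$.
\end{enumerate}
In the floor of (ii) and in its triangles below $xb$, replace $b$ by $v$. This changes no orientation. Concatenate the floors of (ii) and (i), and stack the triangles of (i) and the modified triangles of (ii). The current path now contains $xv$ and $vb$, and we cover these by the triangle $xvb$. The remaining triangles of (ii) lead to the chain curve of $Q\setminus\{v\}$, on which we stack (iii).

The result is a band of $Q$. It determines the three choices, and it is new because it contains $xb$. The choices (i) and (iii) are counted by $B^-$ and $\Upsilon$.

For (ii), suppose that $X$ and $\tN$ have $K$ and $l$ visible lower edges. Suppose that the outermost edge across the wedge joins $b$ to the $(r+1)$-st visible vertex before $u$. Then the floor has $K-r$ edges, and the number of fillings with a marked edge at $b$ is $\sum_{i\le r}\binom{i+l-1}{i}=\binom{r+l}l$. So (ii) is counted by $\Phi$.
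\end{proof}

For environments $g$ and $h$, put
\[
\alpha=\frac{\ip g\Upsilon}{\ip g{C^+}},\qquad
\beta=\frac{\ip g\Lambda}{\ip g\Upsilon},\qquad
\gamma=\frac{\ip h{\Phi B^-}}{\ip h{C^-}}.
\]
Proposition~\ref{prop:fold} gives
\begin{equation}\label{eq:gain}
\ip{g\otimes h}{J_Q}\ge\bigl(1+\alpha(\gamma-\beta)\bigr)\ip{g\otimes h}{J_C}.
\end{equation}
Let $f$ be the environment $f(k)=2^{-k}\ip g{y^k\vee B'^+}$, and let $\kappa$ and $\tilde\kappa$ be the lengths of $X^+$ and $\tN^+$. Lemma~\ref{lem:env}(c) with $m(y)=4$ gives
\begin{equation}\label{eq:loss}
\beta\le\frac{2N^+(1)}{\tN^+(2)}\cdot\frac{\Ex f(\kappa-1)}{\Ex f(\kappa+\tilde\kappa)}.
\end{equation}

\subsection{Koch Chains}

We apply the construction to $K_6=(K_4\wedge K_4)\vee(K_4\wedge K_4)$, with $X=N=K_4$ and $B=K_4\wedge K_4$.

\begin{proposition}\label{prop:koch}
The fold of $K_6$ beats $K_6$ by the factor $1.0033$.
\end{proposition}
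\begin{proof}
Write $P_s=K_s^+$. Then $K_s^-=P_{s-1}^2$ and $P_s=P_{s-2}^2\vee P_{s-2}^2$. Starting from $P_1=y^2+y$ and $P_2=y^4+y^3+2y^2+2y$, we obtain from~\eqref{eq:vee}
\begin{align*}
P_3&=y^8+5y^7+12y^6+22y^5+41y^4+73y^3+106y^2+106y,\\
R:=P_1^2\vee(yP_1)&=y^7+4y^6+8y^5+14y^4+25y^3+37y^2+37y,\\
S:=P_2\cdot(y^2\vee y)&=y^7+2y^6+4y^5+5y^4+4y^3+2y^2.
\end{align*}
Deleting the last point of $K_4$ turns its last copy of $K_2$ into $(E\wedge E)\vee E$. Hence,
\begin{gather*}
N'^+=P_2^2\vee S,\qquad \tN^+=P_2^2\vee S\vee y,\qquad B'^+=P_4N'^+,\\
X^-=P_3^2,\qquad \tN^-=yP_3R,\qquad B^-=P_5,\qquad C^-=P_5^2.
\end{gather*}
The coefficients of $P_4$ and $\tN^+$ are listed in Table~\ref{tab:upper}. We have
\[
P_4(1)=325924,\quad P_4(2)=9082008,\quad N'^+(2)=3373284,\quad \tN^+(2)=13232712.
\]
Since $m(P_2^2)=9072$ and $m(S)=3240$, Lemma~\ref{lem:moments} gives $9.062<w(P_4)<9.063$ and $w(N'^+)>8.713$. Thus $w(B'^+)>16.77$.

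\begin{table}[ht]
\centering
\begin{tabular}{@{}lrrrrrrrr@{}}
\toprule
$k$&1&2&3&4&5&6&7&8\\
$P_4$&86812&86812&63462&40128&23174&12568&6544&3328\\
$\tN^+$&130212&130212&95386&60560&35155&19163&9987&5042\\
\midrule
$k$&9&10&11&12&13&14&15&16\\
$P_4$&1660&810&377&161&62&20&5&1\\
$\tN^+$&2478&1178&531&220&81&25&6&1\\
\bottomrule
\end{tabular}
\caption{The coefficients of $y^k$ in $P_4$ and $\tN^+$.}
\label{tab:upper}
\end{table}

\emph{The bound $\alpha\ge25/49$.} The coefficients of $y,\dots,y^8$ in $14S-5P_2^2$ and in $7(S\vee y)-10P_2^2$ are
\[
(0,8,16,30,16,3,4,-5)\quad\text{and}\quad(126,86,46,32,4,-1,1,-3).
\]
After the $k$-th entry is multiplied by $2^k(k+1)$, all partial sums of both sequences are nonnegative. As $g(k)/(k+1)$ is nonincreasing, summation by parts gives $S\succeq\frac5{14}P_2^2$ and $S\vee y\succeq\frac{10}7P_2^2$. Lemma~\ref{lem:env}(b) now yields $\Upsilon\succeq\frac{25}{49}C^+$.

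\emph{The bound $\beta\le0.0325$.} By linearity, we may assume $g=T(\cdot,L)$. Consider the chain polynomial $B'^+\vee y^L$. Let $W$ be its width, let $e=W-1$, and let $\psi$ be its function from Lemma~\ref{lem:shape}(d). Lemmas~\ref{lem:moments} and~\ref{lem:env}(c) give $W\ge w(B'^+)>16.77$.

Up to a constant factor, $f(k)=W-\psi_k$ with $\psi_k=\Ex\psi(\Gamma_k)$, and we use this normalization. Lemma~\ref{lem:shape}(d) gives $e\,\psi_{j+k}\le\psi_j\psi_k$ and $\psi_1\le e^2/W$. Put $s=\Ex f(\kappa-1)$. Since $f(k)\le k+1$, we have $s\le\Ex\kappa<8.063$.

In Table~\ref{tab:upper}, the ratio $[y^{k-1}]\tN^+/[y^k]P_4$ increases with $k$. So $\tilde\kappa$ stochastically dominates $\kappa-1$, and $\Ex\psi_{\tilde\kappa}\le\Ex\psi_{\kappa-1}=W-s$. Splitting $\kappa+\tilde\kappa$ into $\kappa-1$, $\tilde\kappa$, and $1$, we get
\[
\Ex f(\kappa+\tilde\kappa)\ge W-\frac{(W-s)^2}{W}=s\Bigl(2-\frac sW\Bigr)>1.519\,s.
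\]
By~\eqref{eq:loss}, it follows that $\beta\le2\cdot325924/(13232712\cdot1.519)<0.0325$.

\emph{The bound $\gamma\ge0.0391$.} Let $V=w(P_5)$. We have $X^-(2)=4244^2$ and $10.468<w(X^-)<10.469$, and Lemma~\ref{lem:moments} gives $P_5(2)\,V=m(X^-)^2$. The value $\tau$ for $s=5$ in~\cite[Table~2]{RW} states that $P_5(2)<3.033788^{32}$. Hence $V>13.4$.

Define $H$ as in Lemma~\ref{lem:shape}(c) for the polynomial $P_5$, and interpolate it linearly. Concavity gives $\ip h{C^-}\le P_5(2)^2H(V-1)$. The lemma gives
\[
H(j)\ge H(V-1)\,\frac{V+\min(j,12)}{2V-1}.
\]
Let $\pi_r$ be the probability that the length of $X^-$ exceeds $r$, and put $c_r=2^{-r}\sum_lq_l\binom{r+l}l/\tN^-(2)$. Inserting the definition of $\Phi$, we find
\[
\gamma\ge\frac{\tN^-(2)}{X^-(2)}\cdot\frac{V}{w(X^-)^2}\cdot\frac{V\sum_rc_r\pi_r+\sum_rc_r(\pi_r+\dots+\pi_{r+11})}{2V-1}.
\]

\begin{table}[ht]
\centering
\begin{tabular}{@{}lllllllll@{}}
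\toprule
$r$&0&1&2&3&4&5&6&7\\
$c_r$&.0042&.0148&.0318&.0538&.0783&.1023&.1235&.1398\\
$\pi_r$&1&1&.9975&.9875&.9637&.9208&.8544&.7607\\
\midrule
$r$&8&9&10&11&12&13&14\\
$c_r$&.1501&.1543&.1526&.1460&.1357&.1228&.1085\\
$\pi_r$&.6399&.5026&.3656&.2424&.1409&.0664&.0218\\
\bottomrule
\end{tabular}
\caption{The values $c_r$ and $\pi_r$ obtained from $yP_3R$ and $P_3^2$, rounded down.}
\label{tab:lower}
\end{table}

By Table~\ref{tab:lower}, the two sums are at least $0.779$ and $3.2$. The first factor equals $2\cdot1286/4244>0.606$. The resulting bound increases with $V$, so
\[
\gamma\ge0.606\cdot\frac{13.4}{10.469^2}\cdot\frac{0.779\cdot13.4+3.2}{25.8}>0.0391.
\]
Finally, $\frac{25}{49}(0.0391-0.0325)>0.0033$, and~\eqref{eq:gain} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The value $\lambda\tau$ for $s=21$ in~\cite[Table~2]{RW} states that $m(K_{21}^-)\,K_{21}^+(2)\ge9.083095^{2^{21}}$. Let $D$ be the convex sum of $r$ copies of $\overline{K_{21}}$, and let $n=|D|=r2^{21}$. Since $w(D^+)\le n+1$, Lemma~\ref{lem:moments} gives $\val(D)\ge9.083095^n/(n+1)$.

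The chain $D$ is a formula in $n/64$ copies of $K_6$ or $\overline{K_6}$. Fold them one after the other. By Proposition~\ref{prop:koch} and Corollary~\ref{cor:subst}, each fold multiplies the value by at least $1.0033$. Letting $r\to\infty$ in Lemma~\ref{lem:value}, we obtain
\[
\mu\ge9.083095\cdot1.0033^{1/64}>9.0835.\qquad\qed
\]

\section{General Chains}

For a chain $C$, write $k_C=w(C^+)$ and $l_C=w(C^-)$. All implied constants in this section are absolute. Lemmas~\ref{lem:moments} and~\ref{lem:shape}(b) show that $\rho(C^\pm)\ge6|C|$, and therefore
\begin{equation}\label{eq:sqrt}
k_C,\ l_C=\Omega(\sqrt{|C|}).
\end{equation}

We call $C$ \emph{stable} if no formula $F$ beats it by a factor greater than $\mu^{|F|-|C|}$. This depends only on $J_C$ and $|C|$. By Corollary~\ref{cor:subst}, both summands of a stable sum are stable. We shall show that there are only finitely many stable chains.

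\subsection{Deleting a Summand}

Define the \emph{deficiency} $\delta(B)$ of a chain $B$ by $\val(B)\,k_B=\mu^{|B|}\exp(-\delta(B))$. By Lemmas~\ref{lem:env}(c) and~\ref{lem:shape}(c),
\begin{equation}\label{eq:delete}
A\ \text{ beats }\ A\vee B\ \text{ by the factor }\ \mu^{-|B|}\,\frac{\exp(\delta(B))}{1+l_B/l_A}.
\end{equation}

\begin{lemma}\label{lem:deficiency}
We have $\delta(B)\ge\log(l_B/k_B)$ and $\delta(B)=\Omega(\min(1,l_B^2/k_B^2))$.
\end{lemma}
\begin{proof}
Let $B_r$ be the convex sum of $r$ copies of $B$. Lemma~\ref{lem:moments} gives $\val(B_r)k_{B_r}=(\val(B)k_B)^r$. Since $k_{B_r}\le r|B|+1$, Lemma~\ref{lem:value} implies that every chain has nonnegative deficiency. Applied to $\overline{B_r}$, this says that
\[
r\,\delta(B)\ge\log(l_{B_r}/k_{B_r}).
\]
The case $r=1$ is the first claim. In general, $l_{B_r}\ge rl_B/2$ and $k_{B_r}^2\le r\rho(B^+)=O(rk_B^2)$. So the right-hand side is at least $1$ for some $r=O(1+k_B^2/l_B^2)$.
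\end{proof}

\begin{lemma}\label{lem:balance}
If $C=A\vee B$ or $C=A\wedge B$ is stable, then the six widths of $A$, $B$, and $C$ agree up to constant factors.
\end{lemma}
\begin{proof}
First consider a stable sum $C=A\vee B$, and assume $l_B\le l_A$ by commutativity. Stability and~\eqref{eq:delete} give $\delta(B)\le\log(1+l_B/l_A)$. The first part of Lemma~\ref{lem:deficiency} then gives $l_B\le2k_B$, and the second part gives
\begin{equation}\label{eq:product}
l_Al_B=O(k_B^2).
\end{equation}
By~\eqref{eq:chi}, Lemma~\ref{lem:shape}, and~\eqref{eq:product},
\[
\rho(C^-)\le\rho(A^-)+O(l_Al_B)\le\rho(A^-)+c\,\rho(B^+)
\]
for an absolute constant $c\ge1$.

We claim that $\rho(C^-)\le c\,\rho(C^+)$ for every stable chain. This holds for $E$. It passes to convex sums by the last display, since $\rho(C^+)=\rho(A^+)+\rho(B^+)$. It passes to concave sums because $\rho(C^-)$ is then additive and $\rho(C^+)$ is superadditive.

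The claim and its flipped version show that $k_C=\Theta(l_C)$ for every stable chain. Now~\eqref{eq:product} gives $l_A=O(l_B)$, and $l_C=l_A+l_B-1$. This proves the lemma for convex sums, and flipping proves it for concave sums.
\end{proof}

\subsection{Folding a Stable Chain}

\begin{proposition}\label{prop:finite}
There are only finitely many stable chains.
\end{proposition}
\begin{proof}
Let $C$ be stable and large. By~\eqref{eq:sqrt}, $\ell=l_C$ is large as well. After a flip, we can write $C=A\vee B$, where $A$ is not a convex sum. By Lemma~\ref{lem:balance}, the chain $A$ has widths $\Theta(\ell)$, so $A=X\wedge N$.

Let $Z_X$ and $Z_N$ be independent copies of $\Gamma_\kappa$ for the lengths $\kappa$ of $X^-$ and $N^-$. Exchanging $X$ and $N$ does not change $J_C$, so we may assume $\Pr(Z_N<Z_X)\ge1/2$. Write $N$ as a sum of $N_1$ and $N_2$. All these chains have widths $\Theta(\ell)$. We estimate the three quantities in~\eqref{eq:gain}, uniformly in $g$ and $h$.

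\emph{The bound $\alpha\ge1/4$.} By~\eqref{eq:endpoint} and Lemma~\ref{lem:env}(c), we have $\tN^+\ge N^+$ and $B^+\preceq4B'^+$.

\emph{The bound $\beta=O(\ell^{-3/2})$.} Since $f$ is nondecreasing, \eqref{eq:loss} gives $\beta\le2N^+(1)/N^+(2)$. Let $K$ and $L$ be the lengths of $N_1^+$ and $N_2^+$. If $N=N_1\wedge N_2$, then $N^+(1)/N^+(2)=\Ex2^{-K}\,\Ex2^{-L}=O(\ell^{-2})$ by Lemma~\ref{lem:shape}(a).

If $N=N_1\vee N_2$, then the identity $(y^K\vee y^L)(1)=\binom{K+L}K$ gives
\[
\frac{N^+(1)}{N^+(2)}=\frac{\Ex\bigl[2^{-K-L}\binom{K+L}K\bigr]}{\Ex\,T(K,L)}.
\]
The numerator is at most $\Ex K^{-1/2}=O(\ell^{-1/2})$. By the second inequality in Lemma~\ref{lem:shape}(d), the quantity $\Ex\min(\Gamma_K,\Gamma'_L)$ does not increase when the two variables are replaced, in turn, by exponential variables with the same means. So the denominator is $\Omega(\ell)$.

\emph{The bound $\gamma=\Omega(\ell^{-1})$.} Since $h$ is nondecreasing, $\ip h{\Phi B^-}\ge\Phi(2)\ip h{B^-}$. Lemmas~\ref{lem:shape}(c) and~\ref{lem:env}(c) give
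\[
\ip h{C^-}=O(A^-(2))\,\ip h{B^-}=O(\ell)\,X^-(2)N^-(2)\,\ip h{B^-}.
\]
It remains to show that $\Phi(2)=\Omega(X^-(2)N^-(2))$.

Let $\phi(j)=\Pr(\Gamma_j<Z_X)$, with $\Gamma_j$ independent of $Z_X$. The negative binomial distribution gives $\sum_{r<K}\binom{r+l}l2^{-r-l-1}=\Pr(\Gamma_{l+1}<\Gamma'_K)$, and hence
\[
\Phi(2)=2X^-(2)\sum_lq_l2^l\phi(l+1).
\]
The density of $\Gamma_K$ is at most $K^{-1/2}$. So the density of $Z_X$ is at most some $\eta=O(\ell^{-1/2})$, and $\phi(j)\le\phi(j+1)+\eta$. By~\eqref{eq:endpoint}, we have $\tN^-\le N^-\le\sum_lq_l(y+\dots+y^l)$. Therefore,
\[
\tfrac12N^-(2)\le\ip\phi{N^-}\le\sum_lq_l2^l\sum_{i\ge0}2^{-i}\bigl(\phi(l+1)+(i+1)\eta\bigr)\le\frac{\Phi(2)}{X^-(2)}+4\eta N^-(2),
\]
as required.

For large $\ell$, the three bounds and~\eqref{eq:gain} show that the fold beats $C$ by a factor $1+\Omega(\ell^{-1})$. It has the same number of points as $C$, which contradicts stability.
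\end{proof}

\subsection{Proof of Theorem~\ref{thm:chains}}

Call $\val(F)/\mu^{|F|}$ the \emph{efficiency} of a formula $F$. It is at most $1$ by Lemma~\ref{lem:value}. Every triangulation of a chain is a band, so $\tr(C)\le\val(C)$. If the theorem fails, there are therefore chains $C$ with $n=|C|\to\infty$ and efficiency $\exp(-o(n))$. Fix a formula for each of them with leaves $E$.

Choose $M$ such that no chain with at least $M$ edges is stable. There are finitely many chains with fewer than $M$ edges, and they all have positive deficiency by Lemma~\ref{lem:deficiency}. By~\eqref{eq:sqrt}, \eqref{eq:delete}, and Corollary~\ref{cor:subst}, there are constants $M'>2M$ and $\varepsilon>0$ with the following property. If $|B|<M$ and $|A|>M'-M$, then replacing a subformula $A\vee B$ or $A\wedge B$, in either order, by $A$ multiplies the efficiency by at least $1+\varepsilon$.

Perform such deletions for as long as possible. Since the efficiency cannot exceed $1$, there are only $o(n)$ of them, and $n-o(n)$ edges remain. Now consider the maximal subformulas with fewer than $M'$ edges. They partition the remaining edges, so there are at least $(n-o(n))/M'$ of them. Each has at least $M$ edges, since it could otherwise be deleted. Hence none of them is stable.

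Only finitely many chains occur as such subformulas. So there is a constant $\varepsilon'>0$ such that each of them can be replaced by a formula that multiplies the efficiency by at least $1+\varepsilon'$. After all these replacements, the efficiency is at least
\[
\exp(-o(n))\,(1+\varepsilon')^{(n-o(n))/M'}.
\]
This exceeds $1$ for large $n$, a contradiction. \qed

\end{document}
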